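\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{plain}

\newcommand{\Kos}{{\sf Kostka}_r^{\mathbb Z}}
\newcommand{\dom}{\geq_{\sf Dom}}

\begin{document}
\pagestyle{plain}
\title{A short proof of the Width Bound for the Kostka semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S.~Gao, J.~Kiers, G.~Orelowitz and A.~Yong showed that a Hilbert basis element
$(\lambda,\mu)$ of the Kostka semigroup on $r$ rows has $\lambda_1\leq r$, and that
equality forces $\lambda$ and $\mu$ to be rectangles. We give a short proof of both
statements. One exchange of boxes between two columns turns a Hilbert basis element
into a narrower one. When the exchange is iterated, the columns it creates all have
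different lengths.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $r\geq 1$. We regard a partition with at most $r$ parts both as a vector in
${\mathbb Z}^r$ and as a Young diagram. For arbitrary $u,v\in{\mathbb Z}^r$, write
\[
u\dom v \text{ \ if \ } \sum_{i=1}^t u_i\geq \sum_{i=1}^t v_i
\text{ \ for $1\leq t\leq r$, with equality at $t=r$.}
\]
On partitions this is \emph{dominance order}, and $\lambda\dom\mu$ is the condition
for the Kostka coefficient $K_{\lambda,\mu}$ to be nonzero; see, \emph{e.g.},
\cite[Chapter~7]{ECII}. Inequalities in $\dom$ may be added, and a common vector may be
subtracted from both sides. In particular,
\[
\Kos=\{(\lambda,\mu): \text{$\lambda,\mu$ are partitions with at most $r$ parts and }
\lambda\dom\mu\}
\]
is closed under addition. It is called the \emph{Kostka semigroup}. A nonzero element is
\emph{irreducible} unless it can be written as
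$(\lambda^\bullet,\mu^\bullet)+(\lambda^\circ,\mu^\circ)$ with both summands nonzero and
in $\Kos$. The irreducible elements make up the \emph{Hilbert basis}.

\subsection{Results}
We give a new proof of the main theorem of S.~Gao, J.~Kiers, G.~Orelowitz and A.~Yong.

\begin{theorem}[{Width Bound \cite[Theorem~1.4]{GKOY}}]
\label{thm:bound}
Every irreducible $(\lambda,\mu)\in\Kos$ satisfies $\lambda_1\leq r$. When equality
holds, each of $\lambda$ and $\mu$ is a rectangle.
\end{theorem}

We know of two earlier proofs. The original one \cite{GKOY} builds a planar forest from
Ryser's $\{0,1\}$-matrix for $(\lambda,\mu)$ and locates a special subtree in it. The
second, by J.~Kim \cite{Kim}, reorders the differences of the column lengths of $\mu$
and $\lambda$ into a generalized Dyck path. It divides the path into phases and applies
pigeonhole to the heights within each phase; the equality case needs a further
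reordering. Kim obtains the stronger conclusion that a decomposition can be chosen to use
the same column positions in $\lambda$ and $\mu$. We do not reprove that refinement. For
related work on pairs with $\lambda_1<r$, see A.~Burcroff \cite{Burcroff}.

Our argument attaches to an irreducible pair a list of $\lambda_1$ distinct numbers in
$\{1,\ldots,r\}$. The list may begin with the length of any column of $\mu$, and its
other terms are less than $r$. This gives the bound and the shape of $\mu$ at once.

Several ingredients have precedents. The box move below is the classical transfer of
R.~F.~Muirhead and of G.~H.~Hardy, J.~E.~Littlewood and G.~P\'olya
\cite[Chapter~2, Lemma~B.1]{MOA}. The columns of $\lambda$ are also removed one at a
time in \cite{GKOY}, by Ryser's algorithm. Cutting out the steps between two equal
states of a walk is how J.-L.~Lambert \cite{Lambert} and P.~Diaconis, R.~L.~Graham and
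B.~Sturmfels \cite{DGS} bound minimal solutions of linear equations, and it also
underlies \cite{Kim}. What we add is the rule that each transfer must use the column
created by the previous one, with the length of that column as the state.

\subsection{Organization}
Section~\ref{sec:exchange} contains the one lemma we need. Theorem~\ref{thm:bound} is
deduced from it in Section~\ref{sec:proof}, which ends with an example.

\section{Columns, and the Exchange Lemma}\label{sec:exchange}

For $0\leq k\leq r$, let $\omega_k=(1^k,0^{r-k})$ be the column of length $k$; thus
$\omega_0=0$. If $\lambda'_1\geq\lambda'_2\geq\cdots$ are the column lengths of $\lambda$,
then $\lambda=\sum_t\omega_{\lambda'_t}$. So the columns of a sum of two partitions are
those of the two summands taken together.

The only outside fact we use is that conjugation reverses dominance
\cite[Chapter~I, (1.11)]{Macdonald}: for partitions of equal size,
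\begin{equation}
\label{eqn:conjugate}
\lambda\dom\mu \iff \mu'_1+\cdots+\mu'_t\geq\lambda'_1+\cdots+\lambda'_t
\text{ \ for all $t$.}
\end{equation}
If $a+d=b+c$ and $a,d$ lie between $b$ and $c$, then (\ref{eqn:conjugate}) gives
$\omega_a+\omega_d\dom\omega_b+\omega_c$. That is,
\begin{equation}
\label{eqn:two}
\omega_a\dom\omega_b+\omega_c-\omega_d.
\end{equation}

\begin{lemma}[Exchange Lemma]
\label{lemma:exchange}
Let $(\lambda,\mu)\in\Kos$ be irreducible with $\lambda_1\geq 2$, and let $c$ be the
length of any nonempty column of $\mu$. There are $a,b,d\in\{0,\ldots,r\}$, with
$a+d=b+c$ and with $a,d$ strictly between $b$ and $c$, such that
\[
(\widetilde\lambda,\widetilde\mu)=(\lambda,\mu)-(\omega_a,\ \omega_b+\omega_c-\omega_d)
\]
is an irreducible element of $\Kos$ and $\widetilde\mu$ has a column of length $d$.
\end{lemma}

\begin{proof}
Let $n=\lambda_1$. Since $\mu_1\leq n$, we may pad $\mu$ with empty columns so that it
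has $n$ columns too. Put $x_t=\mu'_t-\lambda'_t$ and $X_t=x_1+\cdots+x_t$. Then
$X_0=X_n=0$, and $X_t\geq 0$ by (\ref{eqn:conjugate}). Say $c=\mu'_m$. We have
$x_m\neq 0$, as otherwise $(\omega_c,\omega_c)$ would split off from $(\lambda,\mu)$.
Choose $i<j$ as follows.
\begin{itemize}
\item If $x_m>0$, let $i=m$ and let $j$ be the first later index with $x_j<0$. It exists
because $X_m>0=X_n$. For $i\leq t<j$ we have $X_t\geq X_i\geq x_i$.
\item If $x_m<0$, let $j=m$ and let $i$ be the last earlier index with $x_i>0$. It exists
because $X_{m-1}>0$. For $i\leq t<j$ we have $X_t\geq X_{j-1}\geq -x_j$.
\end{itemize}
Define $b$ by $\{b,c\}=\{\mu'_i,\mu'_j\}$, and let $e=\min(x_i,-x_j)>0$.

Move $e$ boxes from column $i$ of $\mu$ to column $j$. This lowers $X_t$ by $e$ for
$i\leq t<j$ and changes no other $X_t$, so all of them stay nonnegative. Sorting the
columns into decreasing order can only raise their partial sums. Hence the resulting
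partition $\nu$ satisfies $\lambda\dom\nu$, by (\ref{eqn:conjugate}). The two new column
lengths satisfy
\[
\mu'_i\ >\ \mu'_i-e\ \geq\ \lambda'_i\ \geq\ \lambda'_j\ \geq\ \mu'_j+e\ >\ \mu'_j,
\]
so they lie strictly between $b$ and $c$. By the choice of $e$, one of them equals
$\lambda'_i$ or $\lambda'_j$. Call that one $a$ and the other $d$. Deleting a column of
length $a$ from both $\lambda$ and $\nu$ leaves
$(\widetilde\lambda,\widetilde\mu)\in\Kos$, and $\widetilde\mu$ has a column of length
$d\geq 1$.

Suppose $(\widetilde\lambda,\widetilde\mu)$ were a sum of two nonzero elements of
$\Kos$. One summand would have a column of length $d$ in its second partition. Add
$(\omega_a,\ \omega_b+\omega_c-\omega_d)$ to that summand. It remains a nonzero pair of
partitions, and it remains in $\Kos$ by (\ref{eqn:two}). This would decompose
$(\lambda,\mu)$, a contradiction.
\end{proof}

\section{Proof of the Width Bound (Theorem~\ref{thm:bound})}\label{sec:proof}

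Let $P_1=(\lambda,\mu)$ be irreducible, let $n=\lambda_1$, and let $c_1$ be the length
of any nonempty column of $\mu$. In Lemma~\ref{lemma:exchange} we have
$1\leq a,d\leq r-1$, and so $\widetilde\lambda_1=\lambda_1-1$. We may therefore apply
the lemma $n-1$ times, each time taking $c$ to be the $d$ of the step before. This
produces irreducible elements $P_1,\ldots,P_n$ with
\begin{equation}
\label{eqn:step}
P_t-P_{t+1}=(\omega_{a_t},\ \omega_{b_t}+\omega_{c_t}-\omega_{c_{t+1}})
\text{ \ and \ } 1\leq a_t,c_{t+1}\leq r-1 \qquad (1\leq t<n).
\end{equation}

We claim that $c_1,\ldots,c_n$ are distinct. If $c_k=c_l$ with $k<l$, then
(\ref{eqn:step}) telescopes to
\[
P_k-P_l=(\omega_{a_k}+\cdots+\omega_{a_{l-1}},\ \ \omega_{b_k}+\cdots+\omega_{b_{l-1}}).
\]
This is a nonzero pair of partitions. It lies in $\Kos$, as one sees by adding the
inequalities (\ref{eqn:two}) for $k\leq t<l$. Then $P_k=P_l+(P_k-P_l)$ is reducible,
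a contradiction. Since $c_1,\ldots,c_n\in\{1,\ldots,r\}$, the claim gives $n\leq r$.

Now assume $n=r$. Then $c_2,\ldots,c_r$ use up $\{1,\ldots,r-1\}$, which forces $c_1=r$.
The starting column was arbitrary, so $\mu$ is a rectangle with $r$ rows.

For $\lambda$ we use a standard zero-sum argument (\emph{cf.}~\cite[Lemma~3.5]{GKOY}).
A partition of $sr$ with at most $r$ parts dominates the rectangle $(s^r)$, since its
first $t$ parts have average at least $s$. Hence no nonempty proper set of columns of
$\lambda$ has total length divisible by $r$: that set and its complement, each paired
with the $r$-row rectangle of its size, would decompose $(\lambda,\mu)$. List the column
lengths of $\lambda$ in any order as $h_1,\ldots,h_r$. The sums $h_1+\cdots+h_k$, for
$1\leq k\leq r$, are then distinct modulo $r$, so they meet each residue class once.
Swapping $h_1$ and $h_2$ alters only the first sum. Therefore $h_1\equiv h_2\pmod r$,
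and $h_1=h_2$ because both lie in $\{1,\ldots,r\}$. Any two columns can be listed first,
so $\lambda$ is a rectangle.\qed

\begin{example}
The exchange can be carried out on any pair for which $x_m\neq 0$, and a repeated length
then exhibits a decomposition. Take $r=7$ and the pair $\lambda=(8,7,7,7,3,2)$,
$\mu=(7,7,4,4,4,4,4)$ of \cite[Example~2.2]{GKOY}. The table lists the column lengths of
the two partitions in $P_t$, with $c_t$ underlined.
\[
\begin{array}{c|l|l|c|c}
t & \text{first partition} & \text{second partition} & a_t & b_t\\ \hline
1 & 6,6,5,4,4,4,4,1 & 7,7,7,\underline{7},2,2,2 & 4 & 2\\
2 & 6,6,5,4,4,4,1   & 7,7,7,\underline{5},2,2   & 4 & 2\\
3 & 6,6,5,4,4,1     & 7,7,7,\underline{3},2     & 4 & 7\\
4 & 6,6,5,4,1       & 7,7,\underline{6},2       & 5 & 2\\
5 & 6,6,4,1         & 7,7,\underline{3}         &   &
\end{array}
\]
Here $c_3=c_5$, so $(\omega_4+\omega_5,\ \omega_7+\omega_2)$ splits off from $P_3$.
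Undoing the first two exchanges, as in the last paragraph of the proof of
Lemma~\ref{lemma:exchange}, writes $(\lambda,\mu)$ as the sum of
\[
\bigl((2,2,2,2,1),\,(2,2,1,1,1,1,1)\bigr) \text{ \ and \ }
\bigl((6,5,5,5,2,2),\,(5,5,3,3,3,3,3)\bigr).
\]
\end{example}

\end{document}
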